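\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\h}{{\rm h}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Inhomogeneous Navier--Stokes equations with ill-prepared data]
{A short proof of global well-posedness for the 3-D inhomogeneous
Navier--Stokes equations with ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Zhang and Z.~Zhang proved that the 3-D incompressible inhomogeneous
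Navier--Stokes equations have a unique global smooth solution for
analytic data of the form
$\bigl(1+\e^\beta a_0,(\e^{1-\alpha}v_0^\h,\e^{-\alpha}v_0^3)\bigr)(x_\h,\e x_3)$,
when $0<\alpha<1/3$, $\beta>2\alpha$ and $\e$ is small. We give a short,
self-contained proof, which consists in showing that one norm of the
density and one norm of the velocity do not increase in time. It covers
the larger range $0\le\alpha<1/2$, $\beta>\alpha$, and requires less of
$a_0$ and $v_0$.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} inhomogeneous Navier--Stokes equations,
ill-prepared data, radius of analyticity, anisotropic Besov spaces.

\smallskip
\noindent{\sl AMS Subject Classification:} 35Q30, 76D03, 76D05.

\section{Introduction}

The density $\rho$, velocity $u=(u^\h,u^3)$ and pressure $p$ of a viscous
incompressible fluid filling $\R^3$ obey
\begin{equation}\label{INS}
\left\{
\begin{aligned}
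&\p_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\rho(\p_tu+u\cdot\na u)-\Delta u+\na p=0,\\
&\dive u=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
The theory of strong solutions of \eqref{INS} goes back to Ladyzhenskaya
and Solonnikov \cite{LS}. Global solutions for data that are small in
scaling invariant spaces were constructed by Danchin \cite{D} and by
Danchin and Mucha \cite{DM}. Paicu and P.~Zhang \cite{PZ12} and Huang,
Paicu and P.~Zhang \cite{HPZ} allowed $u_0^3$ to be large, provided that
$u_0^\h$ and the variation of the density are exponentially small in terms
of its size.

Slow variation in one direction gives large data of another kind:
\begin{equation}\label{data}
\rho_0(x)=\bar\rho+\e^\beta a_0(x_\h,\e x_3),\qquad
u_0(x)=\bigl(\e^{1-\alpha}v_0^\h,\e^{-\alpha}v_0^3\bigr)(x_\h,\e x_3),
\end{equation}
where $\bar\rho>0$ is constant and $\dive v_0=0$. The case $\alpha=0$ is
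called well-prepared. It was solved by Chemin and Gallagher \cite{CG} for
constant density and by Paicu and P.~Zhang \cite{PZ15} for variable
density; see also \cite{CPZ}. In the ill-prepared case $\alpha>0$, the
velocity is unbounded as $\e\to0$. For constant density and small profiles
analytic in $x_3$, Chemin, Gallagher and Paicu \cite{CGP} treated
$\alpha=1$ on $\mathbb T^2\times\R$, and Paicu and Z.~Zhang
\cite{PZ11,PZ14} treated $\frac12\le\alpha<1$ on $\R^3$.

For variable density, P.~Zhang and Z.~Zhang \cite{ZZ} proved global
well-posedness with analytic profiles of any size, when $0<\alpha<\frac13$,
$\beta>2\alpha$ and $\e$ is small. Theirs is the only proof we know of. It
is a bootstrap on more than thirty space-time norms, supported by
paraproduct decompositions in both groups of variables and by two series of
estimates for a degenerate elliptic equation for the pressure. The purpose
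of this paper is to replace it by two differential inequalities. We prove
the following statement, in which $B^{s_1,s_2}$ is the anisotropic Besov
space of Definition~\ref{defB}.

\begin{thm}\label{main}
Let $\bar\rho,\delta>0$, $0\le\alpha<\frac12$, $\beta>\alpha$ and
$0\le\gamma<\frac12-\alpha$. Suppose that $\dive v_0=0$ and
\begin{equation}\label{hyp}
\|e^{\delta|D|}a_0\|_{B^{1,\frac12}}
+\|e^{\delta|D|}v_0\|_{B^{-\frac12+\gamma,-\gamma}}\le M<\infty.
\end{equation}
There is $\e_0=\e_0(\bar\rho,\delta,\alpha,\beta,\gamma,M)>0$ such that,
for $0<\e\le\e_0$, the system \eqref{INS} with data \eqref{data} has a
global solution with
\begin{equation}\label{smooth}
\rho\in C^\infty([0,\infty[;C^m_b),\qquad
u,\,\na p\in C^\infty([0,\infty[;H^m)\qquad\text{for all }m.
\end{equation}
For every $T>0$, it is the only solution on $[0,T]$ such that
\begin{equation}\label{class}
\rho\in W^{1,\infty}([0,T]\times\R^3),\qquad
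u\in C([0,T];H^3)\cap C^1([0,T];L^2).
\end{equation}
\end{thm}

\begin{rmk}
This contains the main theorem of \cite{ZZ} (Theorem 1.1 of the arXiv
version). There one assumes $0<\alpha<\frac13$, $\beta>2\alpha$,
$0<\gamma<\frac15\min(\beta-2\alpha,1-3\alpha)$, and
\begin{align*}
e^{\delta|D|}a_0&\in B^{1-\gamma,\frac12+\gamma}\cap
B^{1+\gamma,\frac12-\gamma}\cap B^{\gamma,\frac32-\gamma},\\
e^{\delta|D|}v_0&\in B^{-\frac12+\gamma,-\gamma}\cap B^{0,-\frac12}\cap
B^{\gamma,\frac12-\gamma}\cap B^{-\gamma,\frac12+\gamma}.
\end{align*}
These conditions imply $\gamma<\frac12-\alpha$. Since
$2\le2^{\gamma(k-\ell)}+2^{\gamma(\ell-k)}$, the first two norms of
$e^{\delta|D|}a_0$ control its $B^{1,\frac12}$ norm, so \eqref{hyp} holds
with $M$ a constant multiple of the norm of the data used in \cite{ZZ}.
That statement does not name a uniqueness class. The finite energy class
\eqref{class} asks neither analyticity nor smallness of the competing
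solution.
\end{rmk}

Three observations shorten the proof.
\begin{itemize}
\item To control the loss of analyticity, one needs $u$ in
$L^1_t(B^{1,\frac12})$. In each of the spaces
$E^\tau=B^{\tau-1,\frac12-\tau}$, $0<\tau<1$, the viscous term provides
this bound, and elements of $B^{1,\frac12}$ act as multipliers. We work at
this level of regularity only. No estimate at the critical level is needed,
because every nonlinear term containing a derivative is absorbed by the
decrease of the radius of analyticity.
\item We measure $u^\h$ in $E^s$, with $s=\frac12+\gamma$, and $u^3$ mainly
in $E^\sigma$, with $\sigma$ small and with a small weight $\kappa$. The
data are small in the resulting norm, and the Leray projector has norm
$O(\kappa^{-1})$. The whole effect of the density on the velocity is then
the term $(\rho-\bar\rho)(\p_tu+u\cdot\na u)$, which is a perturbation as
soon as $\e^\beta\ll\kappa$. No elliptic equation with variable
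coefficients has to be estimated in these norms.
\item The factor $\kappa^{-1}$ is not lost on $u\cdot\na u$, thanks to one
algebraic identity, \eqref{identity} below.
\end{itemize}

We use no result of \cite{ZZ}, but several ideas are borrowed. Letting the
solution determine its own radius of analyticity is due to Chemin
\cite{Ch}, and was applied to slowly varying data in \cite{CGP}. The model
computation in \cite[Section~2]{PZ11} and the $L^1$ Fourier estimate of Lei
and Lin \cite{LL} are prototypes of our differential inequalities. From
\cite{ZZ} we take analyticity in all variables, the space $B^{1,\frac12}$
for the density, and the exchange of horizontal and vertical derivatives in
the pressure. Identity \eqref{identity} rearranges the splitting of the
pressure found in \cite{PZ11,ZZ}. The perturbative treatment of the density
is in the spirit of \cite{D,DM}. Fujii and Li \cite{FL} use the spaces
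$E^\tau$ as auxiliary spaces for the equations with constant density and no
vertical viscosity.

\smallskip
\noindent{\bf Notation.} We write $x=(x_\h,x_3)$ and $\xi=(\xi_\h,\xi_3)$,
and $\dive_\h$ for the horizontal divergence. The space $C_b^m$ consists of
the functions whose derivatives of order at most $m$ are continuous and
bounded. We set $\QQ=\na\Delta^{-1}\dive$ and $\PP=I-\QQ$. A Fourier
multiplier and its symbol may be denoted by the same letter.

\section{Structure of the proof}

\subsection{The functional setting}
For $k,\ell\in\Z$, let
\[
Q_{k,\ell}=\bigl\{\xi:\ 2^k\le|\xi_\h|<2^{k+1},\
2^\ell\le|\xi_3|<2^{\ell+1}\bigr\}.
\]

\begin{defi}\label{defB}
The space $B^{s_1,s_2}$ consists of the tempered distributions $f$ with
$\widehat f\in L^1_{\rm loc}$ and
\[
\|f\|_{B^{s_1,s_2}}=\sum_{k,\ell\in\Z}2^{ks_1+\ell s_2}
\|\widehat f\|_{L^2(Q_{k,\ell})}<\infty.
\]
\end{defi}

Smooth dyadic cut-offs, as in \cite{ZZ}, give an equivalent norm. For the
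indices in \eqref{hyp}, the condition $\widehat f\in L^1_{\rm loc}$
expresses the usual convention that $f$ is the sum of its dyadic blocks.

Let $0<\e\le1$. Fix $\sigma>0$ with
$\alpha+2\sigma<\min(\beta,\frac12)$, and put
\begin{equation}\label{param}
s=\tfrac12+\gamma,\qquad \kappa=\e^{\alpha+2\sigma},\qquad
\Lambda(\xi)=\bigl|(\xi_\h,\e^{-1}\xi_3)\bigr|.
\end{equation}
Thus $0<\sigma<\frac12\le s<1$ and $\e\le\kappa^2\le1$. Unless stated
otherwise, $C$ denotes a constant depending only on $s$ and $\sigma$. For
$r\ge0$ and $\tau\in\{\sigma,s\}$, define
\[
\|f\|_{A_r}=\|e^{r\Lambda}f\|_{B^{1,\frac12}},\qquad
\|f\|_{E^\tau_r}=\|e^{r\Lambda}f\|_{B^{\tau-1,\frac12-\tau}},
\]
and, for a vector field $f$,
\begin{equation}\label{X}
\|f\|_{X_r}=\|f^\h\|_{E^s_r}+\e\|f^3\|_{E^s_r}+\kappa\|f^3\|_{E^\sigma_r}.
\end{equation}
The middle term serves only to keep the velocity in $L^2$.

We record four inequalities, each obtained by comparing weights on
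$Q_{k,\ell}$. Since $|\xi_\h|^{2-\tau}|\xi_3|^\tau\le|\xi|^2$,
\begin{equation}\label{visc}
\|u^\h\|_{A_r}+\kappa\|u^3\|_{A_r}\le C\|\Delta u\|_{X_r}.
\end{equation}
Next, the weight of $E^\tau_0$ is $2^{-k+\ell/2}\,2^{(k-\ell)\tau}$, and for
$0\le\theta\le1$ we have $|\xi_\h|/|\xi|\le(|\xi_\h|/|\xi_3|)^\theta$ and
$|\xi_3|/|\xi|\le(|\xi_3|/|\xi_\h|)^\theta$. Taking $\theta=s-\tau$ and
$\theta=\tau-\sigma$ respectively, we get for $\tau\in\{\sigma,s\}$
\begin{equation}\label{trade}
\Bigl\|\frac{|D_\h|}{|D|}f\Bigr\|_{E^\tau_r}\le C\|f\|_{E^s_r},\qquad
\Bigl\|\frac{|D_3|}{|D|}f\Bigr\|_{E^\tau_r}\le C\|f\|_{E^\sigma_r}.
\end{equation}
The Cauchy--Schwarz inequality on each $Q_{k,\ell}$ gives
\begin{equation}\label{sup}
\|f\|_{L^\infty}\le C\|\widehat f\|_{L^1}\le C\|f\|_{A_0}.
\end{equation}
Finally, $\Lambda\ge|\xi|$ and
$|\xi_\h|^{1-s}|\xi_3|^{s-\frac12}\le|\xi|^{\frac12}$, so for $r>0$ and
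every $m$,
\begin{equation}\label{emb}
\|f\|_{C^m_b}\le C_{m,r}\|f\|_{A_r},\qquad
\|f\|_{H^m}\le C_{m,r}\|f\|_{E^s_r}.
\end{equation}

\subsection{Reduction to a problem with small data}

\begin{thm}\label{small}
There is $c=c(s,\sigma)>0$ with the following property. If $\dive u_0=0$
and
\begin{equation}\label{smallness}
\|b_0\|_{A_\delta}\le c\kappa,\qquad \|u_0\|_{X_\delta}\le c\delta,
\end{equation}
then \eqref{INS} with data $(1+b_0,u_0)$ has a global solution satisfying
\eqref{smooth}, which is unique in the class \eqref{class}.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The change of unknowns
$(\rho,u,p)\mapsto(\rho/\bar\rho,\bar\rho u,\bar\rho p)(\bar\rho t,x)$
preserves \eqref{INS}, so we may assume $\bar\rho=1$. Write
$f_\e(x)=f(x_\h,\e x_3)$. Then
$e^{\delta\Lambda}f_\e=(e^{\delta|D|}f)_\e$. A vertical dilate of
$Q_{k,\ell}$ meets at most two of these sets, so
$\|f_\e\|_{B^{s_1,s_2}}\le C\e^{s_2-\frac12}\|f\|_{B^{s_1,s_2}}$ for the
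indices in use. Therefore
\[
\|f_\e\|_{A_\delta}\le C\|e^{\delta|D|}f\|_{A_0},\qquad
\|f_\e\|_{E^\tau_\delta}\le C\e^{-\tau}\|e^{\delta|D|}f\|_{E^\tau_0}.
\]
Hypothesis \eqref{hyp} bounds $e^{\delta|D|}a_0$ in $A_0$ and
$e^{\delta|D|}v_0$ in $E^s_0$. Since $\xi\cdot\widehat v_0=0$, we have
$|\widehat v_0^{\,3}|\le|\xi_\h||\xi|^{-1}|\widehat v_0|$, and
\eqref{trade} gives $\|e^{\delta|D|}v_0^3\|_{E^\sigma_0}\le CM$. Hence the
data \eqref{data} satisfy
\[
\kappa^{-1}\|\rho_0-1\|_{A_\delta}\le CM\e^{\beta-\alpha-2\sigma},\qquad
\|u_0\|_{X_\delta}\le CM\bigl(\e^{\frac12-\alpha-\gamma}+\e^\sigma\bigr).
\]
All three exponents are positive, so \eqref{smallness} holds for small
$\e$.
\end{proof}

To prove Theorem \ref{small} we use Friedrichs' approximation. Let $J_n$
restrict the Fourier transform to $\bigcup_{|k|,|\ell|\le n}Q_{k,\ell}$. It
increases none of our norms, and on $L^2_n=J_nL^2$ they are all equivalent
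to the $L^2$ norm. We look for $b=\rho-1\in L^2_n$, a divergence free
$u\in(L^2_n)^3$ and a radius $r(t)$ such that
\begin{equation}\label{approx}
\left\{
\begin{aligned}
&\p_tb=-J_n(u\cdot\na b),\\
&\p_tu-\Delta u=-J_n\PP\bigl(u\cdot\na u+b\,(\p_tu+u\cdot\na u)\bigr),\\
&\dot r=-K\|\Delta u\|_{X_r},\\
&(b,u,r)|_{t=0}=(J_nb_0,J_nu_0,\delta).
\end{aligned}\right.
\end{equation}
In the next two propositions, $(b,u,r)$ is a $C^1$ solution of
\eqref{approx} with $r>0$, and $K$ is a large constant depending only on
$s$ and $\sigma$. The norms are taken at $r=r(t)$. They are locally
Lipschitz in $t$, and the inequalities hold almost everywhere. The proofs
are given in Sections \ref{secb} and \ref{secu}.

\begin{prop}\label{propb}
We have $\dfrac d{dt}\|b\|_{A_r}\le0$.
\end{prop}

\begin{prop}\label{propu}
There is $c_0=c_0(s,\sigma)>0$ such that, whenever
$\|b\|_{A_r}\le c_0\kappa$,
\[
\frac d{dt}\|u\|_{X_r}+\frac18\|\Delta u\|_{X_r}\le0.
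\]
\end{prop}

\subsection{Proof of Theorem \ref{small}}
Choose $c\le\min(c_0,\frac1{16K})$ so small that $\|b\|_{A_0}\le c$ implies
$\|b\|_{L^\infty}\le\frac12$, which is possible by \eqref{sup}.

\smallskip
\noindent{\bf Step 1.} {\sl The approximate solutions are global.}
If $\|b\|_{L^\infty}<1$, the map $w\mapsto J_n\PP(bw)$ is a strict
contraction in $L^2$, so the second equation of \eqref{approx} can be
solved for $\p_tu$. Thus \eqref{approx} is an ordinary differential
equation on the open subset $\{\|b\|_{L^\infty}<1,\ r>0\}$ of
$L^2_n\times\PP(L^2_n)^3\times\R$. Its vector field is locally Lipschitz,
and bounded on bounded sets where $\|b\|_{L^\infty}\le\frac12$. On the
maximal interval of existence, Proposition \ref{propb} and then Proposition
\ref{propu} give
\begin{equation}\label{bounds}
\|b(t)\|_{A_{r(t)}}\le c\kappa,\qquad
\|u(t)\|_{X_{r(t)}}+\frac18\int_0^t\|\Delta u\|_{X_r}\,dt'\le c\delta.
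\end{equation}
Hence $\|b\|_{L^\infty}\le\frac12$ and
$r(t)\ge\delta-8Kc\delta\ge\delta/2$. The solution stays bounded and away
from the boundary of the open set, so it is global.

\smallskip
\noindent{\bf Step 2.} {\sl Passage to the limit.}
In Steps 2--4, constants may depend on $\e$ and on the data. Call
$(b_n,u_n)$ the solution of Step 1. By \eqref{bounds} and \eqref{emb}, it
is bounded in $L^\infty(\R^+;C^m_b\times H^m)$ for every $m$, uniformly in
$n$. As $\|b_n\|_{L^\infty}\le\frac12$, the equations then bound $\p_tb_n$
and $\p_tu_n$ in $L^\infty(\R^+;L^2)$. By interpolation, $(b_n,u_n)$ is
equicontinuous in time with values in each $C^m_b\times H^m$. By Ascoli's
theorem, a subsequence converges locally uniformly, with all its space
derivatives, to a pair
\[
(b,u)\in C([0,\infty[;C^m_b\times H^m)\quad\text{for all }m,
\qquad \|b\|_{L^\infty}\le\tfrac12,\quad \dive u=0.
\]
The time derivatives and the terms $u_n\cdot\na b_n$ and
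$(1+b_n)u_n\cdot\na u_n$ converge weakly in $L^2([0,T]\times\R^3)$. For
$\varphi$ in that space, $J_n\varphi\to\varphi$ and
$b_n\varphi\to b\varphi$ strongly. We may therefore pass to the limit in
\eqref{approx}, and obtain
\begin{equation}\label{limit}
\p_tb=-u\cdot\na b,\qquad
\p_tu+\PP(b\,\p_tu)=\Delta u-\PP\bigl((1+b)\,u\cdot\na u\bigr).
\end{equation}
The initial value is $(b_0,u_0)$, because $J_nb_0\to b_0$ in $A_0$ and
$J_nu_0\to u_0$ in $L^2$. With $\rho=1+b$ and
$\na p=-\QQ\bigl(\rho(\p_tu+u\cdot\na u)\bigr)$, this is \eqref{INS}.

\smallskip
\noindent{\bf Step 3.} {\sl Smoothness in time.}
Let $b\in C^m_b$ with $\|b\|_{L^\infty}<1$. By Leibniz' formula,
$w\mapsto\PP(bw)$ is a strict contraction on $H^m$ for the norm
$\sum_{|\nu|\le m}\eta^{|\nu|}\|\p^\nu w\|_{L^2}$, if $\eta>0$ is small.
So $w\mapsto w+\PP(bw)$ is invertible on $H^m$, with an inverse depending
smoothly on $b$. Consequently \eqref{limit} reads
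$\p_t(b,u)=\mathcal F(b,u)$, where, for every $m$, $\mathcal F$ is a smooth
map from $\{\|b\|_{L^\infty}<1\}\subset C^{m+2}_b\times H^{m+2}$ to
$C^m_b\times H^m$. Induction on the number of time derivatives gives
\eqref{smooth}.

\smallskip
\noindent{\bf Step 4.} {\sl Uniqueness.}
Let $(\rho',u',\na p')$ be a solution in the class \eqref{class} with the
same data. The flow of $u'$ preserves the measure and transports $\rho'$,
so $\frac12\le\rho'\le\frac32$. The differences $\theta=\rho'-\rho$ and
$w=u'-u$ satisfy
\begin{align*}
(\p_t+u'\cdot\na)\theta&=-w\cdot\na\rho,\\
\rho'(\p_t+u'\cdot\na)w-\Delta w+\na(p'-p)
&=-\theta\,(\p_tu+u\cdot\na u)-\rho'\,w\cdot\na u.
\end{align*}
The functions $\na\rho$, $\na u$ and $\p_tu+u\cdot\na u$ are bounded on
$[0,T]\times\R^3$. Integrating the first equation along the flow, and
testing the second against $w$, we find
\[
\|\theta(t)\|_{L^2}\le C_T\int_0^t\|w\|_{L^2}\,dt',\qquad
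\|w(t)\|_{L^2}^2\le
C_T\int_0^t\bigl(\|\theta\|_{L^2}+\|w\|_{L^2}\bigr)\|w\|_{L^2}\,dt'.
\]
Gronwall's lemma gives $w=0$. Then $\theta=0$ and $\na p'=\na p$. \qed

\section{The action of the analytic weight on products}

We need a single product law. It is well known (see for instance
\cite{FL,ZZ}), and we include a direct proof.

\begin{lem}\label{product}
Let $r\ge0$ and let $Y$ be $A_r$, $E^s_r$ or $E^\sigma_r$. Then
\[
\|fg\|_Y\le C\|f\|_{A_r}\|g\|_Y.
\]
\end{lem}

\begin{proof}
For $d=1,2$, let $\mathcal C_i=\{2^i\le|\zeta|<2^{i+1}\}\subset\R^d$. Put
$\omega_d(i,j,k)=2^{\frac d2\min(i,j,k)}$ if the two largest of $i,j,k$
differ by at most $1$, and $\omega_d(i,j,k)=0$ otherwise. If $F,G,H\ge0$
vanish outside $\mathcal C_i,\mathcal C_j,\mathcal C_k$ respectively, then
\begin{equation}\label{tri}
\int_{\R^d}(F*G)\,H\le
C\,\omega_d(i,j,k)\|F\|_{L^2}\|G\|_{L^2}\|H\|_{L^2}.
\end{equation}
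Indeed, when $\omega_d=0$ the integral vanishes by the triangle inequality.
Otherwise we apply Young's inequality with the factor of lowest frequency
in $L^1$, and then the Cauchy--Schwarz inequality to that factor. Moreover,
\begin{equation}\label{sum}
\sum_{k\in\Z}2^{kt}\omega_d(i,j,k)\le C_t\,2^{\frac d2i+tj}
\qquad\text{for }-\tfrac d2<t\le\tfrac d2.
\end{equation}
If $|i-j|\le1$, only $k\le j+2$ contributes, and we sum the geometric
series $2^{k(t+d/2)}$. If $|i-j|\ge2$, only $|k-\max(i,j)|\le1$
contributes. The sum is then at most $C2^{t\max(i,j)+\frac d2\min(i,j)}$,
which suffices because $t\le\frac d2$.

Now let $F_{i,i'}$ and $G_{j,j'}$ be the restrictions of
$F=e^{r\Lambda}|\widehat f|$ and $G=e^{r\Lambda}|\widehat g|$ to $Q_{i,i'}$
and $Q_{j,j'}$. Apply \eqref{tri} in the horizontal variables, with the
vertical ones frozen. Apply it again in the vertical variable, to the
horizontal $L^2$ norms. By duality,
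\[
\|F_{i,i'}*G_{j,j'}\|_{L^2(Q_{k,k'})}\le
C\,\omega_2(i,j,k)\,\omega_1(i',j',k')\,
\|F_{i,i'}\|_{L^2}\|G_{j,j'}\|_{L^2}.
\]
The indices $(s_1,s_2)$ of $Y$ satisfy $-1<s_1\le1$ and
$-\frac12<s_2\le\frac12$. Multiply by $2^{ks_1+k's_2}$, sum over $k,k'$
using \eqref{sum}, and then sum over $i,i',j,j'$. This proves the lemma,
since $e^{r\Lambda}|\widehat{fg}|\le C\,F*G$ by the subadditivity of
$\Lambda$.
\end{proof}

\begin{col}\label{convect}
With $Y$ as above and $j,k\in\{1,2\}$,
\begin{equation}\label{conv}
\|u^j\p_kf\|_Y+\kappa^{-1}\|u^3\p_3f\|_Y
\le C\|\Delta u\|_{X_r}\|\Lambda f\|_Y.
\end{equation}
In particular, $\|u\cdot\na f\|_Y\le C\|\Delta u\|_{X_r}\|\Lambda f\|_Y$.
\end{col}

\begin{proof}
We have $|\xi_\h|\le\Lambda$ and $|\xi_3|\le\e\Lambda\le\kappa^2\Lambda$.
By Lemma \ref{product}, the left side of \eqref{conv} is at most
$C(\|u^\h\|_{A_r}+\kappa\|u^3\|_{A_r})\|\Lambda f\|_Y$. Now use
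\eqref{visc}.
\end{proof}

\section{Propagation of analytic regularity for the density}\label{secb}

The following lemma serves for both the density and the velocity.

\begin{lem}\label{linear}
Let $r(t)$ be $C^1$ and nonincreasing, and let $\mu\in\{0,1\}$. Let $f$ be
a $C^1$ function of time with components in $L^2_n$, and put
$g=\p_tf-\mu\Delta f$. If $Y_r$ is $A_r$ or $X_r$, then for almost every
$t$,
\[
\frac d{dt}\|f\|_{Y_r}+\frac{|\dot r|}2\|\Lambda f\|_{Y_r}
+\frac\mu4\|\Delta f\|_{Y_r}\le\|g\|_{Y_r}.
\]
\end{lem}

\begin{proof}
Fix $Q=Q_{k,\ell}$, and write
$[f]=\|e^{r\Lambda}\widehat f\|_{L^2(Q)}$. This is a locally Lipschitz
function of $t$, and
\[
\frac12\frac d{dt}[f]^2
+\int_Q\bigl(|\dot r|\Lambda+\mu|\xi|^2\bigr)e^{2r\Lambda}
|\widehat f|^2\,d\xi\le[g]\,[f].
\]
On $Q$, the symbol $\Lambda$ varies by a factor at most $2$, and $|\xi|^2$
by a factor at most $4$. The integral is thus at least
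$\bigl(\frac{|\dot r|}2[\Lambda f]+\frac\mu4[\Delta f]\bigr)[f]$. Where
$[f]>0$, we deduce
\[
\frac d{dt}[f]+\frac{|\dot r|}2[\Lambda f]+\frac\mu4[\Delta f]\le[g].
\]
At almost every time where $[f]=0$, the left side vanishes and the
inequality still holds. Each norm $Y_r$ is a combination, with positive
coefficients, of such quantities for $f$, or for $f^\h$ and $f^3$. Summing
the finitely many nonzero terms gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propb}]
Lemma \ref{linear} with $\mu=0$ and Corollary \ref{convect} give
\[
\frac d{dt}\|b\|_{A_r}+\frac K2\|\Delta u\|_{X_r}\|\Lambda b\|_{A_r}
\le\|u\cdot\na b\|_{A_r}\le C\|\Delta u\|_{X_r}\|\Lambda b\|_{A_r}.
\]
It suffices to take $K\ge2C$.
\end{proof}

\section{Estimates of the pressure in the analytic class}

\begin{lem}\label{leray}
For every vector field $f$ and every $r\ge0$,
\[
\|\QQ f\|_{X_r}\le C\bigl(\|f^\h\|_{E^s_r}+\|f^3\|_{E^\sigma_r}\bigr).
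\]
In particular, $\|\PP f\|_{X_r}\le C\kappa^{-1}\|f\|_{X_r}$.
\end{lem}

\begin{proof}
We have
$|\widehat{\QQ f}|\le\frac{|\xi_\h|}{|\xi|}|\widehat{f^\h}|
+\frac{|\xi_3|}{|\xi|}|\widehat{f^3}|$. By \eqref{trade}, both
$\|\QQ f\|_{E^s_r}$ and $\|\QQ f\|_{E^\sigma_r}$ satisfy the stated bound.
The second assertion follows from \eqref{X}.
\end{proof}

\begin{lem}\label{nonlin}
If $u\in(L^2_n)^3$ is divergence free and $r\ge0$, then
\[
\|u\cdot\na u\|_{X_r}+\|\PP(u\cdot\na u)\|_{X_r}
\le C\|\Delta u\|_{X_r}\|\Lambda u\|_{X_r}.
\]
\end{lem}

\begin{proof}
Corollary \ref{convect}, applied to each term of \eqref{X}, bounds
$u\cdot\na u$. It remains to bound $\QQ(u\cdot\na u)$, which depends only
on $\dive(u\cdot\na u)$. Since $\dive u=0$,
\[
u\cdot\na u^3=\dive_\h(u^3u^\h)+2u^3\p_3u^3,\qquad
\p_3(u^3u^\h)=u^3\p_3u^\h-u^\h\dive_\h u^\h.
\]
Hence $\dive(u\cdot\na u)=\dive G$, that is,
\begin{equation}\label{identity}
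\QQ(u\cdot\na u)=\QQ G,\qquad
G=\bigl(u\cdot\na u^\h+u^3\p_3u^\h-u^\h\dive_\h u^\h,\ \
2u^3\p_3u^3\bigr).
\end{equation}
Only $u^\h$ is differentiated in $G^\h$, and $G^3$ has the form that gains
a factor $\kappa$ in \eqref{conv}. Thus
\[
\|G^\h\|_{E^s_r}\le C\|\Delta u\|_{X_r}\|\Lambda u^\h\|_{E^s_r},\qquad
\|G^3\|_{E^\sigma_r}\le
C\|\Delta u\|_{X_r}\,\kappa\|\Lambda u^3\|_{E^\sigma_r}.
\]
Both right sides are at most $C\|\Delta u\|_{X_r}\|\Lambda u\|_{X_r}$, and
Lemma \ref{leray} completes the proof.
\end{proof}

\section{Parabolic estimate of the velocity}\label{secu}

\begin{proof}[Proof of Proposition \ref{propu}]
In this proof, $\|\cdot\|$ is the norm of $X_r$. Let $F=\p_tu-\Delta u$.
It has components in $L^2_n$, so its norm is finite, and by \eqref{approx},
\[
F=-J_n\PP(u\cdot\na u)-J_n\PP\bigl(b\,(\Delta u+F+u\cdot\na u)\bigr).
\]
Lemmas \ref{product} and \ref{leray} give
\[
\|F\|\le\|\PP(u\cdot\na u)\|
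+C_1\kappa^{-1}\|b\|_{A_r}\bigl(\|\Delta u\|+\|F\|+\|u\cdot\na u\|\bigr).
\]
Set $c_0=1/(9C_1)$. If $\|b\|_{A_r}\le c_0\kappa$, we absorb the term
$\frac19\|F\|$ into the left side and use Lemma \ref{nonlin} to get
\[
\|F\|\le\frac18\|\Delta u\|+C_2\|\Delta u\|\,\|\Lambda u\|.
\]
On the other hand, Lemma \ref{linear} with $\mu=1$ and
$|\dot r|=K\|\Delta u\|$ yields
\[
\frac d{dt}\|u\|+\frac K2\|\Delta u\|\,\|\Lambda u\|+\frac14\|\Delta u\|
\le\|F\|.
\]
The proposition follows for $K\ge2C_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} J.-Y. Chemin, Le syst\`eme de Navier--Stokes incompressible
soixante dix ans apr\`es Jean Leray, {\it S\'emin. Congr.} {\bf 9}, Soc.
Math. France, 2004, 99--123.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, Large, global solutions to the
Navier--Stokes equations, slowly varying in one direction, {\it Trans.
Amer. Math. Soc.} {\bf 362} (2010), 2859--2873.

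\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu, Global regularity
for some classes of large solutions to the Navier--Stokes equations,
{\it Ann. of Math.} {\bf 173} (2011), 983--1012.

\bibitem{CPZ} J.-Y. Chemin, M. Paicu and P. Zhang, Global large solutions
to 3-D inhomogeneous Navier--Stokes system with one slow variable,
{\it J. Differential Equations} {\bf 256} (2014), 223--252.

\bibitem{D} R. Danchin, Density-dependent incompressible viscous fluids in
critical spaces, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 133} (2003),
1311--1334.

\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the
incompressible Navier--Stokes equations with variable density, {\it Comm.
Pure Appl. Math.} {\bf 65} (2012), 1458--1480.

\bibitem{FL} M. Fujii and Y. Li, Analyticity in space and time for global
solutions to the anisotropic Navier--Stokes equations in the critical
$L^p(\R^3)$ framework, arXiv:2511.20482.

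\bibitem{HPZ} J. Huang, M. Paicu and P. Zhang, Global well-posedness of
incompressible inhomogeneous fluid systems with bounded density or
non-Lipschitz velocity, {\it Arch. Ration. Mech. Anal.} {\bf 209} (2013),
631--682.

\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Unique solvability
of an initial- and boundary-value problem for viscous incompressible
nonhomogeneous fluids, {\it J. Soviet Math.} {\bf 9} (1978), 697--749.

\bibitem{LL} Z. Lei and F. Lin, Global mild solutions of Navier--Stokes
equations, {\it Comm. Pure Appl. Math.} {\bf 64} (2011), 1297--1304.

\bibitem{PZ12} M. Paicu and P. Zhang, Global solutions to the 3-D
incompressible inhomogeneous Navier--Stokes system, {\it J. Funct. Anal.}
{\bf 262} (2012), 3556--3584.

\bibitem{PZ15} M. Paicu and P. Zhang, On some large global solutions to 3-D
density-dependent Navier--Stokes system with slow variable: well-prepared
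data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 32} (2015),
813--832.

\bibitem{PZ11} M. Paicu and Z. Zhang, Global regularity for the
Navier--Stokes equations with some classes of large initial data,
{\it Anal. PDE} {\bf 4} (2011), 95--113; arXiv:0903.5194.

\bibitem{PZ14} M. Paicu and Z. Zhang, Global well-posedness for 3D
Navier--Stokes equations with ill-prepared initial data, {\it J. Inst.
Math. Jussieu} {\bf 13} (2014), 395--411.

\bibitem{ZZ} P. Zhang and Z. Zhang, Global well-posedness of 3-D
inhomogeneous Navier--Stokes system with ill-prepared initial data,
{\it Rev. Mat. Iberoam.} {\bf 34} (2018), 355--395; arXiv:1409.1649.

\end{thebibliography}

\end{document}
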